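\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\sph}{{\rm S}^{n-1}}
\newcommand{\sphp}{{\rm S}^{n-1}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\title{Best Sobolev constants with sharp Poincar\'e and Hardy terms in all dimensions, and with a boundary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that on hyperbolic space of any dimension $n\geq3$ the sharp Poincar\'e term can be added to the critical Hardy-Sobolev inequality with no loss in the Sobolev constant, and we find the exact range of logarithmic weights for which this is so. We also compute the best Sobolev constant when the Hardy singularity lies on the boundary of a Euclidean domain.
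\end{abstract}

\section{Introduction}

Let $n\geq3$ and $2^*=2n/(n-2)$. The inequalities of Hardy and Sobolev are the cases $p=2$ and $p=2^*$ of
\be
\int_{\R^n}|\nabla u|^2dx\geq S_{n,p}\Big(\int_{\R^n}|x|^{\frac{p(n-2)}{2}-n}|u|^pdx\Big)^{2/p},\qquad u\in\cic(\R^n).
\label{ws}
\ee
For $2<p\leq2^*$ there is a radial minimizer \cite{Lieb}, and the best constant is $S_{n,p}=(n-2)^{\frac{p+2}{p}}K_{n,p}$, where
\[
K_{n,p}=|\sph|^{\frac{p-2}{p}}\sigma_p,\qquad
\sigma_p=\frac{p}{2^{2/p}}\bigg[\frac{\Gamma^2(\frac{p}{p-2})}{(p-2)\Gamma(\frac{2p}{p-2})}\bigg]^{\frac{p-2}{p}}.
\]

Once the sharp Hardy term is subtracted, the Sobolev term has to be weakened by a power of
\[
X(t)=\frac{1}{1-\ln t},\qquad 0<t<e.
\]
On the unit ball one has
\[
\int_{B_1}|\nabla u|^2dx-\Big(\frac{n-2}{2}\Big)^2\int_{B_1}\frac{u^2}{|x|^2}dx\geq K_{n,p}\Big(\int_{B_1}|x|^{\frac{p(n-2)}{2}-n}X^{\frac{p+2}{2}}(\alpha|x|)|u|^pdx\Big)^{2/p}
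\]
for $0<\alpha\leq\alpha_n=e^{\frac{n-3}{n-2}}$, and $K_{n,p}$ is sharp. This is due to Adimurthi, Filippas and Tertikas \cite{AFT} for $p=2^*$, and to Barbatis and Tertikas \cite{BT} for $p<2^*$.

On the hyperbolic space $\Hp^n$ let $\rho$ be the distance to a fixed point $x_0$. We are interested in the inequality
\be
\begin{split}
\int_{\Hp^n}|\nabla_{\Hp^n}v|^2dV\geq{}&\lambda\int_{\Hp^n}v^2dV+\Big(\frac{n-2}{2}\Big)^2\int_{\Hp^n}\frac{v^2}{\sinh^2\rho}dV\\
&+C\Big(\int_{\Hp^n}(\sinh\rho)^{\frac{p(n-2)}{2}-n}X^{\frac{p+2}{2}}\big(\alpha\tanh(\rho/2)\big)|v|^pdV\Big)^{2/p}
\end{split}
\label{phs}
\ee
for $v\in\cic(\Hp^n)$. By \cite[Theorem 1]{BT} it holds with $C=K_{n,p}$ when $\lambda=n(n-2)/4$ and $\alpha\leq\alpha_n$.

The largest admissible $\lambda$ is $(n-1)^2/4$, the bottom of the spectrum. For this $\lambda$ and sufficiently small $\alpha$, \cite[Theorem 12]{BT} gives (\ref{phs}) with $C=(n-2)^{-\frac{p+2}{p}}\overline S_{n,p}$. Here $\overline S_{n,p}$ is the best constant in the Poincar\'e-Sobolev inequality obtained from (\ref{phs}) by deleting the Hardy term and the factor $X$. That value of $C$ is sharp if $X$ is replaced by a certain implicitly defined weight \cite[Theorem 2]{BT}. In dimension three $\overline S_{3,p}=S_{3,p}$ \cite{BFL,BT}, and this yields $C=K_{3,p}$ for $\alpha$ below an unspecified bound \cite[Theorem 3]{BT}. For $n\geq4$, however, $\overline S_{n,p}$ is unknown and is strictly less than $S_{n,p}$. For $p=2^*$ see \cite{MS,TT} and the recent account in \cite{DGLL}; for general $p$ see the Remark in Section \ref{sec:high}.

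Our main result shows that this loss does not occur in (\ref{phs}), and it identifies all the admissible $\alpha$.

\begin{theorem}{\bf (Poincar\'e-Hardy-Sobolev inequality I)}\label{thm1}
Let $n\geq3$, $2<p\leq2^*$ and $0<\alpha<e$. Inequality (\ref{phs}) with
\[
\lambda=\Big(\frac{n-1}{2}\Big)^2,\qquad C=K_{n,p}=(n-2)^{-\frac{p+2}{p}}S_{n,p}
\]
holds for all $v\in\cic(\Hp^n)$ if and only if $\alpha\leq e/4$. For each such $\alpha$ the constant $K_{n,p}$ is sharp.
\end{theorem}

The threshold $e/4$ depends on neither $n$ nor $p$. To see where it comes from we let $\lambda$ vary between $n(n-2)/4$ and $(n-1)^2/4$. With $\psi=\Gamma'/\Gamma$ we put
\[
c_\nu=\psi(1)-\psi\big(\nu+\tfrac12\big),\qquad\beta=\sqrt{2\pi}\,e^{-3/4}=1.184\ldots,\qquad
a_{n,p}=\frac{n\big(\beta(p-1)\big)^{\frac{p}{p+2}}}{2(n-2)\sqrt{n-1}},
\]
so that $c_0=\ln4$ and $c_{1/2}=0$.

\begin{theorem}{\bf (Poincar\'e-Hardy-Sobolev inequality II)}\label{thm2}
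Let $n\geq3$, $2<p\leq2^*$, $0\leq\nu\leq1/2$ and $a>0$. Denote by $C(\nu,a)$ the best constant in (\ref{phs}) for $\lambda=(n-1)^2/4-\nu^2$ and $\alpha=e^{1-a}$. Then:

{\rm(i)} $C(\nu,a)\leq K_{n,p}$, with strict inequality if $a<c_\nu$;

{\rm(ii)} $C(\nu,a)=K_{n,p}$ if $a\geq\max\{c_\nu,a_{n,p}\}$;

{\rm(iii)} $C(\nu,a)=K_{n,p}$ if $a\geq(1-4\nu^2)\ln4+\nu^2\sqrt{(p^2-4)/(n-1)}$.
\end{theorem}

Since $a_{n,p}=O(n^{-1/2})$, for every $\nu<1/2$ the exact range is $a\geq c_\nu$ in all large dimensions. The quantity $c_\nu-a$ thus acts like the mass in low dimensional Brezis-Nirenberg problems \cite{CGMS,Dr}. For $\nu=1/2$ part (iii) contains \cite[Theorem 1]{BT}, with a larger range of $\alpha$ if $p<2^*$. We do not find the exact range when $\nu>0$ and $c_\nu<a_{n,p}$. It cannot always be $a\geq c_\nu$, because for $p=2^*$ the condition $a\geq1/(n-2)$ is also necessary, by \cite[Theorem A]{AFT}.

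We next place the singularity on the boundary of a bounded domain $\Omega\subset\R^n$. Let $D=\sup_\Omega|x|$ and $0<\alpha\leq1$. Denote by $C_\Omega(\alpha)$ the largest constant $C$ such that, for all $u\in\cic(\Omega)$,
\be
Q(u):=\int_\Omega|\nabla u|^2dx-\frac{n^2}{4}\int_\Omega\frac{u^2}{|x|^2}dx\geq C\Big(\int_\Omega|x|^{\frac{p(n-2)}{2}-n}X^{\frac{p+2}{2}}(\alpha|x|/D)|u|^pdx\Big)^{2/p}.
\label{bdry}
\ee
If $\Omega$ has a large exterior ball at $0$, positivity of this constant was proved for $p=2^*$ in \cite{BFT}, and a family of non-explicit lower bounds was given in \cite[Theorems 4 and 17]{BT}. We show that the best constant is
\[
K^+_{n,p}=\sigma_p\frac{\int_{\sphp}\omega_n^2\,dS}{\big(\int_{\sphp}\omega_n^p\,dS\big)^{2/p}}
=\frac{\sigma_p\,\pi^{n/2}}{n\Gamma(\frac n2)}\bigg(\frac{\Gamma(\frac{n+p}{2})}{\pi^{\frac{n-1}{2}}\Gamma(\frac{p+1}{2})}\bigg)^{2/p},
\]
and we replace the large exterior ball by a necessary and sufficient condition.

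\begin{theorem}{\bf (Hardy-Sobolev inequality)}\label{thm3}
Let $n\geq3$ and $2<p\leq2^*$. Let $\Omega$ be a bounded domain with $0\in\partial\Omega$ which is of class $C^2$ near $0$. Then $C_\Omega(\alpha)\leq K^+_{n,p}$ for all $\alpha$, and the following are equivalent:

{\rm(a)} there is $\mu>0$ such that $Q(u)\geq\mu\int_\Omega u^2dx$ for all $u\in\cic(\Omega)$;

{\rm(b)} $C_\Omega(\alpha)>0$ for some $\alpha$;

{\rm(c)} $C_\Omega(\alpha)=K^+_{n,p}$ for all sufficiently small $\alpha$.
\end{theorem}

The changes of variables in our proofs follow \cite{AFT,BT}, and the comparison of Green functions is the method of Benguria, Frank and Loss \cite{BFL}. The main additional ingredient is a separate treatment of the lowest angular mode that loses nothing in the constant. Section \ref{sec:cyl} contains the auxiliary inequalities. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:hyp}, and Theorem \ref{thm3} in Section \ref{sec:bdry}.

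\section{Sobolev inequalities on cylinders}\label{sec:cyl}

From now on $q=(p+2)/2$ and $\cC_+=(0,\infty)\times\sph$, with coordinates $(s,\omega)$ and the product measure. We use two equivalent forms of (\ref{ws}). Setting $u=|x|^{-\frac{n-2}{2}}w(s,\omega)$ with $s=-\ln|x|$ gives
\be
\cF(w):=\int_{\R\times\sph}\Big(w_s^2+|\nabla_\omega w|^2+\frac{(n-2)^2}{4}w^2\Big)\geq S_{n,p}\|w\|_p^2.
\label{cyl}
\ee
Setting $u=v(t,\omega)$ with $t=|x|^{2-n}$ gives, for $u\in\cD^{1,2}(\R^n)$,
\be
\int_0^\infty\!\!\int_{\sph}\Big(v_t^2+\frac{|\nabla_\omega v|^2}{(n-2)^2t^2}\Big)dS\,dt\geq K_{n,p}\Big(\int_0^\infty\!\!\int_{\sph}t^{-q}|v|^pdS\,dt\Big)^{2/p}.
\label{tform}
\ee
The radial case is the inequality of Bliss \cite{Bl},
\be
\int_0^\infty f'^2dt\geq\sigma_p\Big(\int_0^\infty t^{-q}|f|^pdt\Big)^{2/p},\qquad f(0)=0,
\label{bliss}
\ee
with equality for $f_*(t)=t(1+t^{\frac{p-2}{2}})^{-\frac{2}{p-2}}$.

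The next lemma is the sharp uniform smoothness of $L^p$ \cite{BCL}. When $f$ is a conditional expectation of $f+h$ it is the inequality of Ricard and Xu \cite{RX}.

\begin{lemma}\label{lem:smooth}
Let $p>2$ and let $f\neq0$ and $h$ be real functions in $L^p(d\mu)$. Then
\[
\|f+h\|_p^2\leq\|f\|_p^2+2\|f\|_p^{2-p}\int|f|^{p-2}fh\,d\mu+(p-1)\|h\|_p^2.
\]
\end{lemma}
{\em Proof.} We may assume that $h$ is not a multiple of $f$. With $f_t=f+th$, differentiation and H\"older's inequality give
\[
\frac{d^2}{dt^2}\|f_t\|_p^2\leq2(p-1)\|f_t\|_p^{2-p}\int|f_t|^{p-2}h^2d\mu\leq2(p-1)\|h\|_p^2.
\]
Now apply Taylor's formula. $\hfill\Box$

\medskip
Consider a nonnegative form $\cQ(w)=\int(|\nabla w|^2+Vw^2)$, with $V$ smooth, on the compactly supported Lipschitz functions on a cylinder that contains $\cC_+$. For $h\in C_c(\cC_+)$ we set
\[
\cQ^*(h)=\sup_w\Big(2\int hw-\cQ(w)\Big).
\]
This is the quadratic form of the minimal positive Green function. We shall use the duality argument of \cite{BFL} in the following way.

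\begin{lemma}\label{lem:dual}
Let $W>0$ be continuous on $\cC_+$. Suppose that $\cQ_1^*(h)\leq\kappa\,\cQ_2^*(h)$ for all nonnegative $h\in C_c(\cC_+)$, and that $\cQ_2(w)\geq C\|Ww\|^2_{L^p(\cC_+)}$ for all $w$. Then $\cQ_1(w)\geq\kappa^{-1}C\|Ww\|_p^2$ for all $w\in\cic(\cC_+)$.
\end{lemma}
{\em Proof.} By H\"older's inequality $\cQ_2^*(h)\leq C^{-1}\|h/W\|_{p'}^2$. Hence for $h\geq0$,
\[
\Big(\int h|w|\Big)^2\leq\cQ_1(|w|)\,\cQ_1^*(h)\leq\kappa C^{-1}\cQ_1(w)\|h/W\|_{p'}^2.
\]
Take $h=W^p|w|^{p-1}$. $\hfill\Box$

\begin{lemma}\label{lem:bessel}
For all $w\in\cic(\cC_+)$,
\[
\cF(w)-\int_{\cC_+}\frac{w^2}{4s^2}\geq\beta^{-1}S_{n,p}\|w\|_p^2.
\]
\end{lemma}
{\em Proof.} The heat kernel of $-\partial_s^2-1/(4s^2)$ on $(0,\infty)$ is (see \cite[Section 2]{BFL})
\[
\frac{\sqrt{ss'}}{2t}e^{-\frac{s^2+s'^2}{4t}}I_0(z)=\sqrt{2\pi z}\,e^{-z}I_0(z)\cdot\frac{e^{-(s-s')^2/4t}}{\sqrt{4\pi t}},\qquad z=\frac{ss'}{2t}.
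\]
We claim that $\sqrt{2\pi z}\,e^{-z}I_0(z)\leq\beta$. For $z\leq1$ this holds because $I_0(z)\leq e^{z^2/4}$ and $\sqrt z\,e^{-z+z^2/4}$ is increasing. The function $y=\sqrt zI_0(z)$ satisfies $y''=(1-\frac{1}{4z^2})y\leq y$, so $e^z(y'-y)$ decreases. Its value at $z=1$ is $e\big(I_1(1)-\frac12I_0(1)\big)<0$. Thus $e^{-z}y$ decreases for $z\geq1$, and the claim follows.

We multiply by the heat kernel of $-\Delta_\omega+(n-2)^2/4$ and integrate in $t$. This shows that the Green function of our form is at most $\beta$ times that of $\cF$. Lemma \ref{lem:dual} and (\ref{cyl}) finish the proof. $\hfill\Box$

\section{Poincar\'e-Hardy-Sobolev inequalities on hyperbolic space}\label{sec:hyp}

Since $n\geq3$, a cut-off argument shows that in (\ref{phs}) we may assume that $v$ vanishes near $x_0$. We set
\[
s=-\ln\tanh(\rho/2),\qquad v=(\sinh\rho)^{-\frac{n-2}{2}}w(s,\omega).
\]
Then $\sinh\rho\sinh s=1$, the metric is $\sinh^2\!\rho\,(ds^2+d\omega^2)$, and
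\[
\int_{\Hp^n}\Big(|\nabla_{\Hp^n}v|^2-\frac{n(n-2)}{4}v^2\Big)dV=\cF(w).
\]
Also $X(\alpha\tanh(\rho/2))=1/(s+a)$ for $\alpha=e^{1-a}$. Hence $C(\nu,a)$ is the best constant in
\be
\cQ_\nu(w):=\int_{\cC_+}\Big(w_s^2+|\nabla_\omega w|^2-\frac{\frac14-\nu^2}{\sinh^2s}w^2\Big)\geq C\|w\|_{p,a}^2,\qquad w\in\cic(\cC_+),
\label{main}
\ee
where $\|w\|_{p,a}^p=\int_{\cC_+}(s+a)^{-q}|w|^p$. Theorem \ref{thm1} states that $C(0,a)\leq K_{n,p}$, with equality exactly for $a\geq c_0=\ln4$.

\subsection{Radial functions}

The equation $y''+(\frac14-\nu^2)y/\sinh^2s=0$ is solved by the Legendre functions
\[
g(s)=P_{\nu-\frac12}(\coth s),\qquad\phi(s)=Q_{\nu-\frac12}(\coth s).
\]
We recall (see \cite[Chapter 14]{DLMF}) that they are positive, that $\phi/g\to0$ as $s\to0$, and that
\be
g(s)=1+O(e^{-2s}),\qquad\phi(s)=s+c_\nu+O(se^{-2s}),\qquad s\to\infty.
\label{asym}
\ee
By the equation both are concave, so they lie below their asymptotes: $g\leq1$ and $\phi\leq s+c_\nu$. Their Wronskian is $1$.

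\begin{lemma}\label{lem:rad}
If $a\geq c_\nu$, then (\ref{main}) holds with $C=K_{n,p}$ for all $w=w(s)$. Moreover $C(\nu,a)\leq K_{n,p}$ for every $a>0$, and the inequality is strict if $a<c_\nu$.
\end{lemma}
{\em Proof.} The function $\tau=\phi/g$ maps $(0,\infty)$ onto itself and $\tau'=g^{-2}$. For $w=g(s)f(\tau)$ we obtain
\[
\frac{\cQ_\nu(w)}{\|w\|_{p,a}^2}=|\sph|^{\frac{p-2}{p}}\frac{\int_0^\infty f'^2d\tau}{\big(\int_0^\infty M(\tau)^q\tau^{-q}|f|^pd\tau\big)^{2/p}},\qquad M=\frac{\phi g}{s+a}.
\]
If $a\geq c_\nu$ then $M\leq1$, and the first assertion follows from (\ref{bliss}).

Next take $f(\tau)=f_*(\tau/T)$, which is admissible by density and Fatou's lemma. Let $\mu$ be the probability measure proportional to $t^{-q}f_*^p\,dt$. Then
\[
C(\nu,a)\leq K_{n,p}\Big(\int_0^\infty M(Tt)^qd\mu(t)\Big)^{-2/p}.
\]
By (\ref{asym}), $M=1+(c_\nu-a)/\tau+O(\tau^{-2})$ as $\tau\to\infty$. Letting $T\to\infty$ gives $C(\nu,a)\leq K_{n,p}$.

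If $a<c_\nu$, there are $\epsilon,\tau_0>0$ such that $M^q\geq1+\epsilon/\tau$ for $\tau\geq\tau_0$. Therefore, for $T\geq\tau_0$,
\[
\int_0^\infty M(Tt)^qd\mu\geq1-\mu\big((0,\tau_0/T)\big)+\frac\epsilon T\int_1^\infty\frac{d\mu}{t}.
\]
Since $t^{-q}f_*^p\leq t^{p/2-1}$, the middle term is $O(T^{-p/2})=o(1/T)$. So the integral exceeds $1$ for large $T$. $\hfill\Box$

\subsection{Dimensions $n\geq4$}\label{sec:high}

{\bf\em Proof of Theorem \ref{thm2} {\rm(i)} and {\rm(ii)}.} Part (i) is contained in Lemma \ref{lem:rad}. For (ii) write $w=w_0+w^\perp$, where $w_0(s)$ is the spherical mean of $w$. Then $\cQ_\nu(w)=\cQ_\nu(w_0)+\cQ_\nu(w^\perp)$. In Lemma \ref{lem:smooth} the linear term vanishes, so
\[
\|w\|_{p,a}^2\leq\|w_0\|_{p,a}^2+(p-1)\|w^\perp\|_{p,a}^2.
\]
By Lemma \ref{lem:rad} it remains to show that $\cQ_\nu(w^\perp)\geq(p-1)K_{n,p}\|w^\perp\|_{p,a}^2$.

The first nonzero eigenvalue of $\sph$ is $n-1$. With $b=2\sqrt{n-1}/n$ we therefore have
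\[
\cQ_\nu(w^\perp)\geq\int_{\cC_+}\Big[(w^\perp_s)^2-\frac{(w^\perp)^2}{4s^2}+b^2\Big(|\nabla_\omega w^\perp|^2+\frac{(n-2)^2}{4}(w^\perp)^2\Big)\Big].
\]
Applying Lemma \ref{lem:bessel} in the variable $bs$ gives
\[
\cQ_\nu(w^\perp)\geq b^{\frac{p+2}{p}}\beta^{-1}S_{n,p}\|w^\perp\|_p^2\geq\big(ab(n-2)\big)^{\frac{p+2}{p}}\beta^{-1}K_{n,p}\|w^\perp\|_{p,a}^2.
\]
The last constant is at least $(p-1)K_{n,p}$ precisely when $a\geq a_{n,p}$. $\hfill\Box$

\medskip\noindent
{\bf\em Proof of Theorem \ref{thm1} for $n\geq4$.} Here $p\leq4$, so
\[
a_{n,p}\leq3^{-1/2}(3\beta)^{2/3}<1.35<\ln4=c_0.
\]
The theorem follows from parts (i) and (ii) of Theorem \ref{thm2}. $\hfill\Box$

\medskip\noindent
{\bf Remark.} For $n\geq4$ we have $\beta^{-1}S_{n,p}\leq\overline S_{n,p}<S_{n,p}$. Indeed, $\overline S_{n,p}$ is the infimum of
\[
\Big(\cF(w)-\int_{\cC_+}\frac{w^2}{4\sinh^2s}\Big)\Big/\|w\|_p^2,
\]
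so the lower bound follows from Lemma \ref{lem:bessel}. For the upper bound take the minimizer of (\ref{cyl}) centred at $s=T$, which is comparable to $e^{-\frac{n-2}{2}|s-T|}$, and cut it off in $1<s<2$. The cut-off costs $O(e^{-(n-2)T})$, while the potential gains at least a constant times $Te^{-(n-2)T}$.

\subsection{Dimension three}\label{sec:three}

For $n=3$ the factor $p-1$ is in general too large, and we compare Green functions instead. For $\kappa\geq0$ let $G_\kappa(s,s')$ be the minimal positive Green function of
\[
-\frac{d^2}{ds^2}-\frac{1}{4\sinh^2s}+\kappa^2\qquad\mbox{on }(0,\infty).
\]
We write $\delta=|s-s'|$ and $\Sigma=s+s'$. We also use the hypergeometric function
\[
F(x)=F\big(\tfrac12,\tfrac12,1,x\big)=\sum_{j\geq0}\gamma_jx^j,\qquad\gamma_0=1,\qquad\gamma_j=\Big(1-\frac{1}{2j}\Big)^2\gamma_{j-1}.
\]

\begin{lemma}\label{lem:N}
There is a function $N$, independent of $\kappa$, such that
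\[
G_\kappa(s,s')=\frac12\int_\delta^\Sigma e^{-\kappa r}dr+\int_0^\infty N(r;s,s')e^{-\kappa r}dr,\qquad
0\leq N(r;s,s')\leq N\big(r;\tfrac\Sigma2,\tfrac\Sigma2\big).
\]
\end{lemma}
{\em Proof.} The substitution $w=\sqrt{\sinh s}\,U$ turns the operator into the radial part of $-\Delta_{\Hp^2}-\frac14+\kappa^2$. For $\kappa>0$ the Green function of the latter at distance $d$ is (see \cite[Chapter 4]{Bo} and \cite[Chapter 7]{Le})
\[
\frac{1}{2\pi}Q_{\kappa-\frac12}(\cosh d)=\frac{1}{2\pi}\int_d^\infty\frac{e^{-\kappa r}\,dr}{\sqrt{2\cosh r-2\cosh d}}.
\]
For points with radii $s,s'$ and angle $2\vartheta$ between them,
\[
2\cosh r-2\cosh d=4\sinh s\sinh s'\,(z-\sin^2\vartheta),\qquad z=\frac{\cosh r-\cosh\delta}{\cosh\Sigma-\cosh\delta}.
\]
Integrating over the angle we find $G_\kappa=\int_0^\infty R(z)e^{-\kappa r}dr$, where
\[
R(z)=\frac1\pi\int_{\{0<\vartheta<\frac\pi2:\ \sin^2\vartheta<z\}}\frac{d\vartheta}{\sqrt{z-\sin^2\vartheta}}
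=\begin{cases}0,&z\leq0,\\ \frac12F(z),&0<z<1,\\ \frac12z^{-1/2}F(1/z),&z>1.\end{cases}
\]
The case $\kappa=0$ follows by monotone convergence.

Since $0<z<1$ means $\delta<r<\Sigma$, we take $N=\cN(z)$ with $\cN=R-\frac12\mathbf{1}_{(0,1)}$. The function $\cN$ is nonnegative, nondecreasing on $(-\infty,1)$ and nonincreasing on $(1,\infty)$. For fixed $r$ and $\Sigma$, the number
\[
z-1=\frac{\cosh r-\cosh\Sigma}{\cosh\Sigma-\cosh\delta}
\]
keeps its sign as $\delta$ varies, and its modulus is smallest at $\delta=0$. This gives the upper bound. $\hfill\Box$

\begin{lemma}\label{lem:E}
Let $x=e^{-2s}$, $E_0=s+c_0-G_0(s,s)$, $E_1=1-G_{1/2}(s,s)$ and $N=N(r;s,s)$. Then
\be
\int_0^\infty N\,dr=c_0-E_0,\qquad\int_0^\infty Ne^{-r/2}dr=\sqrt x-E_1,\qquad\int_0^\infty Ne^{-r}dr\leq\frac{E_0}{2},
\label{mom}
\ee
and
\be
E_1\leq x,\qquad E_0\geq E_1+0.33\,x.
\label{E}
\ee
\end{lemma}
{\em Proof.} The two identities in (\ref{mom}) follow from Lemma \ref{lem:N}. We have $G_0(s,s)=\phi(s)g(s)$ with $\nu=0$, so $E_0\to0$ as $s\to\infty$ by (\ref{asym}).

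On the diagonal $z=\sinh^2(r/2)/\sinh^2s$, whence $dz/z=\coth(r/2)\,dr$. Letting $s\to\infty$ in
\[
c_0-E_0=\int_0^\infty\cN(z)\tanh(r/2)\frac{dz}{z}
\]
gives $\int_0^\infty\cN(z)\,dz/z=c_0$. Therefore, for every $s$,
\[
E_0=\int_0^\infty N\big(\coth(r/2)-1\big)dr\geq2\int_0^\infty Ne^{-r}dr.
\]

For $\kappa=1/2$ the homogeneous equation has the solutions $\sqrt{\sinh s}$ and $\sqrt{\sinh s}\,\ln\coth(s/2)$, so
\[
1-E_1=\sinh s\,\ln\coth(s/2)=(1-x)\sum_{j\geq0}\frac{x^j}{2j+1}.
\]
In particular $E_1\leq x$. By induction $\gamma_j\leq1/(2j+1)$ and $\gamma_j\leq(\frac14)_j/j!$. Hence
\[
(1-x)F(x)\leq1-E_1,\qquad F(x)\leq(1-x)^{-1/4}.
\]

For $\nu=0$ we have $g=\sqrt{1-x}\,F(x)$ and $\phi=\frac\pi2\sqrt{1-x}\,F(1-x)$. By \cite[19.12.1]{DLMF},
\[
\frac\pi2F(1-x)=\sum_{j\geq0}\gamma_jx^j(s+d_j),\qquad d_j=\psi(1+j)-\psi\big(\tfrac12+j\big).
\]
Here $d_0=c_0$ and $d_j\leq c_0-1$ for $j\geq1$, so the sum is at most $1+(s+c_0-1)F(x)$. With $k=\sqrt{1-x}$ it follows that $\phi g\leq1-E_1+(s+c_0-1)k$. Since $s\geq k^2/2$, we obtain
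\[
E_0-E_1\geq(s+c_0-1)(1-k)\geq x\,\frac{0.386+k^2/2}{1+k}\geq0.33\,x.
\]
The last step holds because $k^2/2-0.33k+0.056$ has negative discriminant. $\hfill\Box$

\medskip
We now compare $\cQ_0$ with the Dirichlet integral of a longer cylinder,
\[
\cD(w)=\int_{-c_0}^\infty\int_{{\rm S}^2}\big(w_s^2+|\nabla_\omega w|^2\big)dS\,ds,\qquad w\in\cic\big((-c_0,\infty)\times{\rm S}^2\big).
\]
In terms of $|x|=e^{-s}$ this is the critical Hardy form of the Euclidean ball of radius $4$.

\begin{lemma}\label{lem:green}
Let $n=3$. Then $\cQ_0^*(h)\leq\cD^*(h)$ for every nonnegative $h\in C_c(\cC_+)$.
\end{lemma}
{\em Proof.} The form $\cH(w)=\cQ_0(w)+\frac14\int w^2$ corresponds to $-\Delta_{\Hp^3}-1$. Let $d$ denote the hyperbolic distance. The Green functions of $\cH$ and of $\cF$, the latter being the transformed Newtonian kernel, are respectively
\[
\frac{\sqrt{\sinh\rho\sinh\rho'}}{4\pi\sinh d}\qquad\mbox{and}\qquad\frac{1}{4\pi\sqrt{2\cosh\delta-2\,\omega\cdot\omega'}}=\frac{\sqrt{\sinh\rho\sinh\rho'}}{8\pi\sinh(d/2)}.
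\]
Thus $\cH^*(h)\leq\cF^*(h)$, which is the estimate of \cite{BFL}.

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, and let $\kappa_\ell=\sqrt{\ell(\ell+1)}$. We set
\[
m_\ell(s,s')=\int_{{\rm S}^2}\Pi_\ell h(s,\cdot)\,\Pi_\ell h(s',\cdot)\,dS,\qquad
m=\sum_{\ell\geq0}e^{-\kappa_\ell r}m_\ell,\qquad\tilde m=\sum_{\ell\geq0}e^{-(\ell+\frac12)r}m_\ell.
\]
The sum $\sum|m_\ell|$ is bounded and compactly supported, which justifies exchanging sums and integrals below. The kernel of $\Pi_\ell$ is $\frac{2\ell+1}{4\pi}P_\ell(\omega\cdot\omega')$ and $h\geq0$, so $|m_\ell|\leq(2\ell+1)m_0$.

The Green function of $-d^2/ds^2+\kappa^2$ is $\frac12\int_\delta^\infty e^{-\kappa r}dr$ on $\R$, and $\frac12\int_\delta^{\Sigma+2c_0}e^{-\kappa r}dr$ on $(-c_0,\infty)$. Expanding in spherical harmonics and using Lemma \ref{lem:N} we get
\begin{align*}
\cD^*(h)-\cQ_0^*(h)&=\iint\Big[\frac12\int_\Sigma^{\Sigma+2c_0}m\,dr-\int_0^\infty Nm\,dr\Big]ds\,ds',\\
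0\leq\cF^*(h)-\cH^*(h)&=\iint\Big[\frac12\int_\Sigma^{\infty}\tilde m\,dr-\int_0^\infty N\tilde m\,dr\Big]ds\,ds'.
\end{align*}
It is therefore enough to prove that, for all $s,s'$,
\[
T:=\frac12\int_\Sigma^{\Sigma+2c_0}(m-\tilde m)\,dr-\frac12\int_{\Sigma+2c_0}^\infty\tilde m\,dr-\int_0^\infty N(m-\tilde m)\,dr\geq0.
\]

We first estimate $m-\tilde m$. Let $\eta_\ell=\ell+\frac12-\kappa_\ell$. Both $\eta_\ell$ and $(2\ell+1)\eta_\ell$ decrease with $\ell$, so
\[
\sum_{\ell\geq1}(2\ell+1)\big(e^{-\kappa_\ell r}-e^{-(\ell+\frac12)r}\big)\leq3\eta_1re^{\eta_1r}\sum_{\ell\geq1}e^{-(\ell+\frac12)r}=3\eta_1e^{-r}\,\frac{(r/2)\,e^{\eta_1r}}{\sinh(r/2)}.
\]
Comparing Taylor coefficients and then using the arithmetic-geometric mean inequality,
\[
\frac{\sinh(r/2)}{r/2}\geq\cosh\frac{r}{2\sqrt3}\geq\Big(\frac{27}{32}\Big)^{1/3}e^{r/(6\sqrt3)}.
\]
Now $\eta_1=\frac32-\sqrt2<1/(6\sqrt3)$ and $32^{1/3}\eta_1<\epsilon:=0.273$. Hence
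\be
\big|m-\tilde m-(1-e^{-r/2})m_0\big|\leq\epsilon e^{-r}m_0.
\label{mm}
\ee

Put $x=e^{-\Sigma}$ and note that $e^{-2c_0}=1/16$. By (\ref{mm}) and $|m_\ell|\leq(2\ell+1)m_0$, the first two terms of $T$ add up to at least
\[
m_0\Big[c_0-\sqrt x-\frac{15}{32}\epsilon x-\sum_{\ell\geq1}\Big(\frac{x}{16}\Big)^{\ell+\frac12}\Big]\geq m_0\Big[c_0-\sqrt x-\frac{15}{32}\epsilon x-\frac{x}{60}\Big].
\]
For the third term we use (\ref{mm}), Lemma \ref{lem:N}, and (\ref{mom}) at the point $\Sigma/2$:
\[
\int_0^\infty N(m-\tilde m)\,dr\leq m_0\int_0^\infty N\big(r;\tfrac\Sigma2,\tfrac\Sigma2\big)\big(1-e^{-r/2}+\epsilon e^{-r}\big)dr\leq m_0\Big[c_0-E_0-\sqrt x+E_1+\frac\epsilon2E_0\Big].
\]
Together with (\ref{E}) these give
\[
T\geq m_0\Big[\Big(1-\frac\epsilon2\Big)E_0-E_1-\frac{15}{32}\epsilon x-\frac{x}{60}\Big]\geq m_0x\Big[0.33\Big(1-\frac\epsilon2\Big)-\frac\epsilon2-\frac{15}{32}\epsilon-\frac1{60}\Big].
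\]
The last bracket is greater than $0.003$. $\hfill\Box$

\medskip\noindent
{\bf\em Proof of Theorem \ref{thm1} for $n=3$.} Sharpness and the necessity of $a\geq c_0$ follow from Lemma \ref{lem:rad}. By monotonicity in $a$ and Lemmas \ref{lem:dual} and \ref{lem:green}, it remains to prove
\be
\cD(w)\geq K_{3,p}\|w\|_{p,c_0}^2,
\label{D}
\ee
where the norm is taken over $\cC_+$ only.

Let $t=s+c_0$ and $w_\ell=\Pi_\ell w(0,\cdot)$. Define $v=w$ for $t\geq c_0$, and $v=\sum_\ell(t/c_0)^{\ell+1}w_\ell$ for $t<c_0$. In the variable $|x|=1/t$ this is the decaying harmonic extension, so (\ref{tform}) applies to $v$. The region $t<c_0$ contributes to the left side of (\ref{tform}) the amount
\[
c_0^{-1}\sum_\ell(\ell+1)\|w_\ell\|_2^2.
\]
Minimizing in each mode, we see that the same region contributes to $\cD(w)$ at least
\[
c_0^{-1}\|w_0\|_2^2+\sum_{\ell\geq1}\kappa_\ell\coth(\kappa_\ell c_0)\|w_\ell\|_2^2.
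\]
We claim that $\kappa_\ell c_0\coth(\kappa_\ell c_0)\geq\ell+1$. For $\ell\geq2$ this follows from $c_0^2>3/2$. For $\ell=1$ we have $1.96<\kappa_1c_0<2$, so the left side exceeds $1.96(1+2e^{-4})>2$.

In the region $t\geq c_0$ we have $t^{-2}<1$. So $\cD(w)$ dominates the left side of (\ref{tform}), and (\ref{D}) follows. $\hfill\Box$

\medskip\noindent
{\bf\em Proof of Theorem \ref{thm2} {\rm(iii)}.} Let $a_*=\frac14\sqrt{(p^2-4)/(n-1)}$ and $\Lambda=1/(4a_*^2)=4(n-1)/(p^2-4)$. By the theorem of Dolbeault, Esteban and Loss \cite[Corollary 1.3]{DEL}, the infimum of
\[
\int_{\R\times\sph}\big(|\nabla U|^2+\Lambda U^2\big)\Big/\|U\|_p^2
\]
is attained by a function independent of $\omega$. (For $p=2^*$ this is (\ref{cyl}).) Setting $v=t^{1/2}U(a_*\ln t,\omega)$ we conclude that (\ref{tform}) remains true, with the same constant $K_{n,p}$, when $(n-2)^{-2}$ is replaced by $a_*^2$. Taking $t=s+a_*\geq a_*$ gives
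\[
\cQ_{1/2}(w)\geq K_{n,p}\|w\|_{p,a_*}^2.
\]
Now $\cQ_\nu=(1-4\nu^2)\cQ_0+4\nu^2\cQ_{1/2}$, and $\|w\|_{p,a}^2=\|(s+a)^{-2q/p}w^2\|_{p/2}$ is convex and decreasing in $a$. By Theorem \ref{thm1}, inequality (\ref{main}) therefore holds with $C=K_{n,p}$ for all $a\geq(1-4\nu^2)c_0+4\nu^2a_*$. $\hfill\Box$

\section{Hardy-Sobolev inequalities with a boundary point singularity}\label{sec:bdry}

After a rotation and a dilation there is a $C^2$ function $\chi$, with $\chi(0)=0$ and $\nabla\chi(0)=0$, such that $\Phi(y)=(y',y_n+\chi(y'))$ maps $B_2^+$ onto $\Omega\cap\Phi(B_2)$. The map $\Phi$ has Jacobian $1$, and $D\Phi=I+O(|y|)$. For $S\geq0$ let $\Omega_S=\Omega\setminus\Phi(B_{e^{-S}})$. In this section $C$ denotes constants that depend only on $\Omega$ and $p$.

We work with Lipschitz functions $u$ that vanish outside $\Omega$ and near $0$; these belong to $H^1_0(\Omega)$. Let $\varphi=\omega_n/\|\omega_n\|_{L^2(\sphp)}$, so that $K^+_{n,p}=\sigma_p/\|\varphi\|_p^2$. As in \cite{BFT}, we split off the first angular mode:
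\[
u(\Phi(y))=|y|^{-\frac{n-2}{2}}w(s,\omega),\qquad s=-\ln|y|>0,\qquad w=f(s)\varphi(\omega)+w^\perp,\qquad\int_{\sphp}w^\perp\varphi\,dS=0.
\]
With $\nabla$ the full gradient on the cylinder, we put
\[
b(s)=\int_{\sphp}\big(|\nabla w^\perp|^2+(w^\perp)^2\big)dS,\qquad
\cB=\int_{\Omega_1}\big(|\nabla u|^2+u^2\big)dx+\int_0^\infty b\,ds.
\]
Since $\Omega_1$ contains the region $0<s<1$, the trace and Sobolev inequalities give
\be
f(0)^2+\|u\|^2_{L^p(\Omega_0)}+\|w^\perp\|_p^2\leq C\cB.
\label{B}
\ee

\begin{lemma}\label{lem:lower}
Assume condition {\rm(a)} of Theorem \ref{thm3}. There are $\epsilon_1,a_0>0$ such that for every $u$ there is a number $J\geq0$ with
\[
Q(u)\geq J+\epsilon_1\cB,\qquad J\geq\sigma_p\Big(\int_0^\infty(s+a_0)^{-q}|f|^pds\Big)^{2/p},\qquad f(s)^2\leq(s+a_0)J.
\]
\end{lemma}
{\em Proof.} The first two Dirichlet eigenvalues of $\sphp$ are $n-1$ and $2n$. Changing variables in $\Omega\setminus\Omega_S$ we find
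\be
\begin{split}
Q(u)={}&\int_{\Omega_S}\Big(|\nabla u|^2-\frac{n^2u^2}{4|x|^2}\Big)dx-\frac{n-2}{2}\int_{\sphp}w(S,\omega)^2dS\\
&+\int_S^\infty f'^2ds+\int_S^\infty\!\!\int_{\sphp}\big(|\nabla w^\perp|^2-(n-1)(w^\perp)^2\big)dS\,ds+\mathcal R.
\end{split}
\label{id}
\ee
The double integral is at least $\frac12\int_S^\infty b\,ds$, and $|\mathcal R|\leq C\int_S^\infty e^{-s}(f'^2+f^2+b)\,ds$. An integration by parts gives $\int_S^\infty e^{-s}f^2\leq2e^{-S}f(S)^2+4\int_S^\infty e^{-s}f'^2$. Thus
\be
|\mathcal R|\leq Ce^{-S}f(S)^2+C\int_S^\infty e^{-s}(f'^2+b)\,ds.
\label{R}
\ee

First fix $S\geq1$ with $Ce^{-S}\leq1/4$. By the trace inequality, the terms at $s=S$ are bounded by $\frac12\int_{\Omega_S}|\nabla u|^2+C\int_\Omega u^2$. Hence
\[
Q(u)+C\int_\Omega u^2dx\geq\frac12\int_{\Omega_S}|\nabla u|^2dx+\frac14\int_S^\infty(f'^2+b)\,ds.
\]
Combining this with (a) we obtain $\epsilon_0\in(0,1)$ such that, for all $u$,
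\be
Q(u)\geq\epsilon_0\Big(\cB+\int_0^\infty f'^2ds\Big).
\label{coer}
\ee

We next improve the coefficient of $f'^2$ for large $s$. Let $S\geq1$ be arbitrary again. Define $\tilde u$ by replacing $f$ on $[S,\infty)$ with $f(S)(1-(s-S)/j)_+$; this does not change $\cB$. We subtract the identities (\ref{id}) for $u$ and $\tilde u$, apply (\ref{R}) to both and (\ref{coer}) to $\tilde u$, and let $j\to\infty$. The result is
\[
Q(u)\geq\epsilon_0\Big(\cB+\int_0^Sf'^2ds\Big)+\int_S^\infty(1-Ce^{-s})f'^2ds-Ce^{-S}\big(f(S)^2+\cB\big).
\]
By (\ref{B}), $f(S)^2\leq C(1+S)(\cB+\int_0^Sf'^2)$. So for a large fixed $S$ the last term is absorbed by half of the first. Using (\ref{B}) once more we get, for some $\epsilon_1>0$,
\[
Q(u)\geq J+\epsilon_1\cB,\qquad J=\epsilon_1f(0)^2+\int_0^\infty k(s)f'^2ds,
\]
where $k=\epsilon_0/2$ on $(0,S)$ and $k=1-Ce^{-s}\geq1/2$ on $(S,\infty)$.

Let $\tau(s)=\epsilon_1^{-1}+\int_0^sk^{-1}$. Then $\tau'\geq1$, and $\tau\leq s+a_0$ for some $a_0$. Regard $f$ as a function of $\tau$ and extend it to $[0,\epsilon_1^{-1}]$ linearly, with value $0$ at $\tau=0$. Then $J=\int_0^\infty f_\tau^2\,d\tau$. The two remaining inequalities follow from (\ref{bliss}) and from the Cauchy-Schwarz inequality. $\hfill\Box$

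\medskip\noindent
{\bf\em Proof of Theorem \ref{thm3}.} Let $I(u)$ be the integral on the right side of (\ref{bdry}). Take $w=f(s/T)\varphi$ with $f\in\cic(0,\infty)$. As $T\to\infty$,
\[
T\,Q(u)\to\int_0^\infty f'^2dt,\qquad T^{p/2}I(u)\to\|\varphi\|_p^p\int_0^\infty t^{-q}|f|^pdt.
\]
By the sharpness of (\ref{bliss}), $C_\Omega(\alpha)\leq K^+_{n,p}$. Clearly (c) implies (b), and (b) implies (a) by H\"older's inequality.

Assume (a) and let $A\geq\max\{a_0,1\}$. The constants $C$ below do not depend on $A$. We use the norm $\|\cdot\|_{p,A}$ on $(0,\infty)\times\sphp$. In the variables $(s,\omega)$ the weight in $I(u)$ is at most $(1+Ce^{-s})(s+a-C)^{-q}$, where $a=1-\ln\alpha$. If $a$ is large enough in terms of $A$, this is at most $(s+A)^{-q}$, and $X\leq1/A$ on $\Omega_0$. By (\ref{B}) we then have
\[
I(u)^{2/p}\leq\|w\|_{p,A}^2+\frac CA\cB,\qquad\|w^\perp\|_{p,A}^2\leq\frac CA\cB.
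\]
In view of Lemma \ref{lem:lower} it is enough to prove that, for all large $A$,
\be
K^+_{n,p}\|w\|_{p,A}^2\leq J+\frac CA\cB.
\label{goal}
\ee

If $J=0$ then $f=0$ and (\ref{goal}) is clear. So we normalize $J=\sigma_p$ and set
\[
Y^p=\int_0^\infty(s+A)^{-q}|f|^pds,\qquad Z=\int_0^\infty(s+A)^{-q-1}|f|^pds.
\]
Then $K^+_{n,p}\|f\varphi\|_{p,A}^2=\sigma_pY^2$. By convexity $(s+a_0)^{-q}\geq(s+A)^{-q}+(A-a_0)(s+A)^{-q-1}$, so Lemma \ref{lem:lower} gives $Y^p+(A-a_0)Z\leq1$. Hence
\be
Y^2\leq1-\frac2p(A-a_0)Z.
\label{Y}
\ee

If $Y\leq1/2$, then (\ref{goal}) follows from the triangle inequality. If $Y>1/2$ we apply Lemma \ref{lem:smooth} to $f\varphi$ and $w^\perp$. Since $|f|^{p-2}\leq C(s+A)^{q-2}$, the linear term is at most
\[
C\Big(\int_0^\infty(s+A)^{-2q}|f|^{2p-2}ds\Big)^{1/2}\|w^\perp\|_2\leq C\Big(\frac{Z\cB}{A}\Big)^{1/2}\leq CZ+\frac CA\cB.
\]
Therefore
\[
K^+_{n,p}\|w\|_{p,A}^2\leq\sigma_pY^2+CZ+\frac CA\cB.
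\]
By (\ref{Y}) the term $CZ$ is absorbed when $A$ is large, and (\ref{goal}) follows. $\hfill\Box$

\medskip\noindent
{\bf Remark.} Theorem \ref{thm3} also improves the constant for the domains of \cite{BFT,BT}, which need not be smooth. By \cite[Theorem 2]{BFT} there is $r_n>0$ such that (a) holds whenever $\Omega$ has an exterior ball at $0$ of radius $D/r_n$. Any such domain is contained in $B_D$ minus the closure of that ball. Applying Theorem \ref{thm3} to this larger domain and scaling, we obtain (\ref{bdry}) with $C=K^+_{n,p}$ for all $\alpha$ below a bound depending only on $n$ and $p$.

The constants in \cite[Theorems 4 and 17]{BT} are $(n-2\gamma)^{-\frac{p+2}{p}}S^*_{n,p,\gamma}$ for $0\leq\gamma<n/2$, where $S^*_{n,p,\gamma}$ is the best constant in (\ref{ws}) on $\R^n_+$ after $\gamma(n-\gamma)\int u^2/|x|^2$ is subtracted from the left side. All of them are strictly smaller than $K^+_{n,p}$. Indeed, the function $x_n|x|^{-\gamma}f_*(|x|^{2\gamma-n})$ gives that quotient the value $(n-2\gamma)^{\frac{p+2}{p}}K^+_{n,p}$. It is not a minimizer, since the two sides of the Euler-Lagrange equation would be proportional to $\omega_n$ and to $\omega_n^{p-1}$.

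\end{document}
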